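\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\s}[1]{S_{#1}(X^2,Y^2)}
\newcommand{\csim}{\stackrel{\mathrm{cyc}}{\thicksim}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Denominators and the BMV polynomials]{Denominators do not help:\\ sums of Hermitian squares and the BMV polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem that removes denominators from tracial sums of Hermitian squares. It implies that a noncommutative polynomial of multidegree $(2n_1,\dots,2n_s)$ with $\gcd(n_1,\dots,n_s)=1$ is a sum of Hermitian squares and commutators in the free skew field only if it is such a sum in the free algebra. We obtain the same conclusion for the Bessis-Moussa-Villani polynomials $\s{m,k}$, with no coprimality assumption, for all pairs $(m,k)$ except four which remain undecided. Hence the BMV theorem has no proof by finite sums of Hermitian squares of noncommutative rational functions, whatever the degree and the nesting of the denominators. Neither has the Lieb-Thirring trace inequality with odd exponent at least $3$.
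\end{abstract}

\maketitle

\section{Introduction}

Let $S_{m,k}(A,B)$ be the coefficient of $t^k$ in $(A+tB)^m$. Lieb and Seiringer \cite{ls} showed that the 1975 conjecture of Bessis, Moussa and Villani \cite{bmv} amounts to the following statement, which Stahl \cite{sta} later proved.

\begin{theorem}[Stahl]\label{bmv}
If $A$ and $B$ are positive semidefinite matrices, then $\tr S_{m,k}(A,B)\geq0$ for all $m$ and $k$.
\end{theorem}

Stahl's proof and the later one by Hein\"avaara \cite{hei} are analytic. The earlier algebraic approach was to write the polynomial $\s{m,k}$ as a sum of Hermitian squares and commutators. Put $n=m-k$. By the work of H\"agele \cite{hag}, Klep and Schweighofer \cite{ks}, Landweber and Speer \cite{las} and Burgdorf \cite{bur}, this is possible if
\begin{equation}\label{good}
\min(n,k)\leq2,\quad\text{or}\quad 4\in\{n,k\},\quad\text{or}\quad \{n,k\}=\{3,8\},\quad\text{or}\quad \{n,k\}=\{6,8\}.
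\end{equation}
In all other cases it is impossible \cite{hag,ks,las,cdt,ckp}.

In commuting variables, Artin's theorem repairs every such failure by allowing denominators. There are good reasons to hope for the same here. Positive semidefinite elements of the free skew field are sums of Hermitian squares \cite{vol}. Denominators give certificates of trace positivity for each fixed matrix size \cite{kle}. They also give one, valid in all sizes, for a lift of the Motzkin polynomial that has none without them \cite{qua,ksv}. Klep, Scheiderer and Vol\v ci\v c \cite{ksv} proved that a polynomial with nonnegative trace in all tracial von Neumann algebras is a limit of sums of Hermitian squares and commutators of rational functions. By a recent theorem of P\u aunescu, R\u adulescu and Thom \cite{prt}, this applies to every $\s{m,k}$. We will show that exact representations nevertheless do not exist.

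We work with a finite alphabet of noncommuting letters. A \emph{rational expression} is formed from letters and complex numbers by sums, products and inverses, and is required to be defined at some tuple of complex square matrices. Two expressions are identified if they agree wherever both are defined. The classes form the \emph{free skew field} $\D$, see \cite{kvv,vol}. It carries the conjugate-linear involution $*$ that fixes the letters and reverses products. Polynomials $f,f'$ are \emph{cyclically equivalent}, written $f\csim f'$, if $f-f'$ is a sum of commutators of polynomials.

\begin{definition}
A polynomial $f$ has a \emph{polynomial certificate} if $f\csim\sum_i p_i^*p_i$ for finitely many real polynomials $p_i$. It has a \emph{rational certificate} if there are finitely many rational expressions $r_i$ with
$$\tr f(A)=\sum_i\tr\big(r_i(A)^*r_i(A)\big)$$
for all tuples $A$ of Hermitian matrices, of any size, at which the $r_i$ are defined.
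\end{definition}

In particular, a sum of Hermitian squares and commutators in $\D$ has a rational certificate. The $r_i$ are allowed to have singularities at Hermitian tuples. We prove two main results.

\begin{theorem}\label{main}
Let $(m,k)\notin\{(12,6),(16,8),(18,6),(18,12)\}$. Then $\s{m,k}$ has a rational certificate if and only if it has a polynomial certificate, that is, if and only if \eqref{good} holds. If \eqref{good} fails, then $\s{m,k}+p$ has no rational certificate for any polynomial $p$ of degree less than $2m$.
\end{theorem}

\begin{theorem}\label{coprime}
Divide the letters into $s$ groups. Let $f=f^*$ be a real polynomial that is homogeneous of degree $2n_j$ in the $j$-th group, where $\gcd(n_1,\dots,n_s)=1$. If $f$ has a rational certificate, then it has a polynomial certificate.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Hillar \cite{hil} showed that the inequality of Theorem \ref{bmv} descends from $(n,k)$ to all componentwise smaller pairs. By Theorem \ref{main} there is no rational certificate with $n,k\geq5$ and $m\geq19$. So rational certificates cannot prove Theorem \ref{bmv} even in combination with descent.
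\item We do not decide the four excluded pairs. By the symmetry $k\leftrightarrow m-k$ they are three cases.
\end{enumerate}
\end{remark}

Section \ref{remove} turns a rational certificate into a positivity statement about a polynomial in more variables, and deduces Theorem \ref{coprime}. Section \ref{circle} extracts conditions on the coefficients of this polynomial. Sections \ref{equal} and \ref{less} show that for $\s{m,k}$ these conditions are contradictory.

\section{Removing the denominators}\label{remove}

Give each letter $X$ an integer \emph{height} $h(X)$, and extend $h$ additively to words. A word is \emph{balanced} if its height is $0$. A nonempty balanced word is \emph{primitive} if it has no balanced prefix other than itself and the empty word. Each balanced word factors uniquely into primitive ones, so the balanced words span a free algebra on the primitive words. A \emph{representation} $\rho$ of this algebra assigns to the primitive words $z$ complex matrices $\rho(z)$ of a common size, subject only to $\rho(z^*)=\rho(z)^*$. For instance, if $h(X)=1$ and $h(Y)=-1$, then $\rho(XY)$ and $\rho(X^3Y^3)$ are unrelated.

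\begin{theorem}\label{unfold}
Let $f=f^*$ be a real linear combination of balanced words of length $2m\geq2$. Suppose that $f+p$ has a rational certificate for some polynomial $p$ of degree less than $2m$. Then $f\csim F$, where $F=F^*$ is a real linear combination of balanced words of length $2m$ and
$$\tr\rho(F)\geq0\quad\text{for every representation }\rho.$$
\end{theorem}

For the proof we may assume that $f$ is not cyclically equivalent to $0$, so that $\tr f$ does not vanish identically on large matrices. By taking direct sums, finitely many expressions are simultaneously defined on a nonempty Zariski open set in every sufficiently divisible matrix size. We evaluate expressions only in such sizes. Hermitian tuples are Zariski dense, so rational identities valid on them hold on all complex tuples in the domain.

Given integer degrees for the letters, call an expression \emph{homogeneous} if each of its sums adds terms of the same degree. Here scalars have degree $0$, products add degrees and inversion changes the sign.

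\begin{lemma}\label{hom}
We have $\tr f=\tr\sum_i r_i^*r_i$ with expressions $r_i$ that are homogeneous of length $m$ and homogeneous of height $0$.
\end{lemma}

\begin{proof}
Choose integer degrees for the letters, and let $A_\lambda$ arise from a tuple $A$ by multiplying each matrix by the corresponding power of $\lambda$. We claim that for every expression $r$ there are homogeneous expressions $e_j$ of degree $j$ such that $r(A_\lambda)$ has the Laurent expansion
$$r(A_\lambda)=\sum_{j\geq j_0}e_j(A)\lambda^j$$
at $\lambda=0$, for $A$ in a nonempty Zariski open set. This is clear for letters and scalars, and passes to sums and products. If $r\neq0$ in $\D$, then not all $e_j$ are zero in $\D$, and we may assume $e_{j_0}\neq0$. The geometric series gives the expansion of $r^{-1}$, with $e_{j_0}^{-1}$ as the only new inverse. This proves the claim. The construction also preserves homogeneity for any second grading.

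Expand the expressions in a certificate. Let $j$ be the lowest order that occurs, and let $s_i$ be their coefficients of order $j$. For Hermitian $A$ and real $\lambda$ the sum of squares begins with $\lambda^{2j}\sum_i\tr s_i(A)^*s_i(A)$, which is not identically zero. It must equal the lowest term on the other side of the certificate. We apply this first to $f+p$ with all letters of degree $-1$, and then to $f$ with the degrees $h$.
\end{proof}

We now evaluate the certificate with a separate matrix for each height at which a letter can occur. Consider the quiver with vertex set $\Z$ and an arrow $i\to i+h(X)$ for every $i$ and every letter $X$. We denote this arrow by $X_j$, where $j=i+h(X)/2$ is its \emph{position}. A \emph{configuration} $P$ of size $\ell$ assigns an $\ell\times\ell$ matrix to each arrow. Its shift and its mirror image are given by
$$(\sigma P)(X_j)=P(X_{j+1}),\qquad P^*(X_j)=P(X_{-j})^*.$$
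We call $P$ \emph{symmetric} if $P=P^*$. An expression $e$ that is homogeneous for the height has a lift $e^{[i]}$ starting at the vertex $i$. Scalars lift to themselves, and
\begin{align*}
X^{[i]}&=X_{i+h(X)/2},& (e+e')^{[i]}&=e^{[i]}+e'^{[i]},\\
(ee')^{[i]}&=e^{[i]}e'^{[i+h(e)]},& (e^{-1})^{[i]}&=(e^{[i-h(e)]})^{-1}.
\end{align*}
On constant configurations, where $P(X_j)$ does not depend on $j$, the lifts reduce to $e$. In particular they are defined generically. Induction on $e$ gives $(e^*)^{[i]}(P)=e^{[-i-h(e)]}(P^*)^*$.

With the $r_i$ of Lemma \ref{hom}, put
$$\Phi(P)=\sum_i\tr\,(r_i^*r_i)^{[0]}(P),$$
and write $\Phi_\ell$ for this rational function in size $\ell$. It involves only positions in an interval $[-W,W]$ independent of $\ell$. It is homogeneous of degree $2m$, additive under direct sums, and invariant under independent changes of basis at the vertices. Moreover $\Phi(P^*)=\overline{\Phi(P)}$, and $\Phi\geq0$ on symmetric configurations. By continuity, this last inequality holds wherever the rational function $\Phi_\ell$ is regular.

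If $\sigma^MP=P$, let $\hat P$ be the tuple that assigns to $X$ the block matrix indexed by $\Z/M$ with $X^{[i]}(P)$ in place $(i,i+h(X))$ and zeros elsewhere. By induction, $e(\hat P)$ has the blocks $e^{[i]}(P)$ in the places $(i,i+h(e))$, provided that all these lifts are defined. Lemma \ref{hom} therefore gives
\begin{equation}\label{periodic}
\sum_{i\in\Z/M}\Phi(\sigma^iP)=\tr f(\hat P)
\end{equation}
as an identity of rational functions on the $M$-periodic configurations. Its right side is a polynomial. The main step is to show that positivity leaves no room for poles that cancel on the left.

\begin{lemma}\label{nopoles}
Each $\Phi_\ell$ is a polynomial.
\end{lemma}

\begin{proof}
Let $q_\ell$ be the denominator of $\Phi_\ell$ in lowest terms. It is invariant under simultaneous conjugation, because $\Phi_\ell$ is and $\mathrm{PGL}_\ell(\C)$ has no nontrivial characters. The set of positions on which $q_\ell$ depends is symmetric about $0$. Suppose that the lemma is false. Let $\tau\geq0$ be the largest position on which any $q_\ell$ depends, and fix a size $\ell$ for which it is attained.

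Take $M>4W$ in \eqref{periodic}. The denominator of $\Phi\circ\sigma^i$ involves only the positions in $[i-\tau,i+\tau]$ modulo $M$. For $i\not\equiv0$ these do not include both $\tau$ and $-\tau$. If $\tau=0$, then \eqref{periodic} shows that $q_\ell$ does not involve position $0$, a contradiction. So $\tau>0$. Write an $M$-periodic configuration as $(a,b,c)$, where $a$ consists of the matrices at position $\tau$, $b$ of those at position $-\tau$, and $c$ of all others. By \eqref{periodic}, in each size
\begin{equation}\label{split}
\Phi(a,b,c)=\frac{N_1(a,b,c)}{Q_1(a,c)}+\frac{N_2(a,b,c)}{Q_2(b,c)},
\end{equation}
where $N_1,N_2$ are polynomials and $Q_1,Q_2$ are products of shifts of the reduced denominator in that size.

Since $\Phi_\ell$ is not polynomial in $a$, it has a nonzero partial derivative in $a$ of order greater than the degree of its numerator. The symmetric periodic configurations are Zariski dense among the periodic ones. Choose one of them, $P_0=(a_0,a_0^*,c)$, at which all shifted lifts are defined and this derivative is nonzero. Then $\Phi_\ell(\,\cdot\,,a_0^*,c)$ is not polynomial along some complex line through $a_0$, so it has a pole on that line. Parametrize the line affinely by $a(s)$, with $a(1)=a_0$ and with the pole at $s=0$. Put $b(s')=a(\overline{s'})^*$.

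We now double the size. For $T\in\GL_2(\C)$, acting as $T\otimes I_\ell$, let
$$\Psi(s,s',T)=\Phi_{2\ell}\big(a(s)\oplus a_0,\;T(b(s')\oplus a_0^*)T^{-1},\;c\oplus c\big).$$
As $T$ commutes with $c\oplus c$ and $Q_2$ is invariant under conjugation, the denominators in \eqref{split} become a polynomial in $s$ alone and a polynomial in $s'$ alone. They do not vanish at $s=1$ and $s'=1$, since all lifts are defined at $P_0\oplus P_0$. Hence near $s=s'=0$ there is a convergent Laurent expansion with exponents bounded below,
$$\Psi=\sum_{i,j}\psi_{ij}(T)s^is'^j,\qquad \psi_{ij}=0\ \text{ if $i<0$ and $j<0$},$$
whose coefficients are regular functions on $\GL_2(\C)$. If $T$ exchanges the two summands, then additivity gives
$$\Psi=\Phi_\ell(a(s),a_0^*,c)+\Phi_\ell(a_0,b(s'),c).$$
Thus $\psi_{i0}\not\equiv0$ for some $i<0$. By Zariski density we can fix a positive definite $T$ with $\psi_{i0}(T)\neq0$.

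For $s'=\bar s$, conjugation by $T^{-1/2}$ makes the argument of $\Phi_{2\ell}$ symmetric. So $\Psi(s,\bar s,T)\geq0$ for small $s\neq0$. Let $\nu<0$ be the least value of $i+j$ with $\psi_{ij}(T)\neq0$. Then
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-\nu}\Psi(\varepsilon\zeta,\varepsilon\bar\zeta,T)=\sum_{i+j=\nu}\psi_{ij}(T)\zeta^{i-j}\qquad(|\zeta|=1)$$
is a nonzero, nonnegative trigonometric polynomial. Its constant term would come from $i=j<0$, so its mean is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unfold}]
We use two facts from invariant theory. The polynomial invariants of representations of a finite quiver are generated by the traces of oriented cycles \cite{lbp}. Distinct products of traces of cyclic words of total length at most $\ell$ are linearly independent on $\ell\times\ell$ matrices \cite{pro}.

So for $\ell\geq2m$, the function $\Phi_\ell$ is a unique linear combination of products of traces of cycles, of total length $2m$. Since $\Phi_{2\ell}(P\oplus0)=\Phi_\ell(P)$, the same combination serves in the sizes $\ell,2\ell,4\ell,\dots$. Since $\Phi_{2\ell}(P\oplus P)=2\Phi_\ell(P)$, each product has only one factor. Hence $\Phi=\tr\tilde F$ for a linear combination $\tilde F$ of cycles of length $2m$, taken up to rotation. Padding with zeros shows that $\tr\tilde F\geq0$ on symmetric configurations of every size. Constant configurations show that forgetting the positions turns $\tilde F$ into a polynomial cyclically equivalent to $f$.

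We test $\tilde F$ on finite directed graphs of the following kind. The vertices have integer heights. Each edge is labelled by a letter $X$, raises the height by $h(X)$, and carries a square matrix of a fixed size. The graph has an involution that reverses edges, preserves labels, negates heights, fixes the vertices of height $0$ and replaces the matrices by their adjoints. Group the vertices by height, match the groups of heights $i$ and $-i$ by the involution, and pad with zeros. The resulting block matrices form a symmetric configuration, on which $\tr\tilde F$ is a sum over closed walks in the graph.

First consider a cycle of the quiver of length $2m$ that avoids the vertex $0$. Take a directed $2m$-gon following it, together with a disjoint mirror copy. Put $\zeta\in\C$ on one edge, $\bar\zeta$ on its mirror image and $1$ on the other edges. Then $\tr\tilde F=\alpha\zeta+\alpha'\bar\zeta$, where $\alpha$ is a positive multiple of the coefficient of our cycle. Nonnegativity for all $\zeta$ forces $\alpha=0$. Thus every cycle in $\tilde F$ can be rotated to start at $0$. Forgetting the positions now gives a combination $F\csim f$ of balanced words.

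Next let $\rho$ be a representation. Take one vertex of height $0$ and attach a directed loop spelling $z$, with new interior vertices, for each primitive word $z$ of length at most $2m$. The interior vertices have nonzero heights. The involution sends the loop of $z$ to that of $z^*$. For each pair $z\neq z^*$, put $\rho(z)$ on one edge of the loop of $z$ and $\rho(z)^*$ on the mirror edge. If $z=z^*$, then $z$ has odd length, since otherwise its first half would be balanced. In this case put the Hermitian matrix $\rho(z)$ on the middle edge. All other edges carry the identity. On this graph $\tr\tilde F=\tr\rho(F)$, so $\tr\rho(F)\geq0$.

Both conclusions persist if we replace $F$ by its Hermitian part and then take the real parts of its coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coprime}]
Put $m=\sum n_j$. Choose $h$ constant on each group and orthogonal to $(n_1,\dots,n_s)$, but not orthogonal to any vector in $\{0,\dots,2m\}^s$ outside the line spanned by $(n_1,\dots,n_s)$. By coprimality, a primitive word of length at most $2m$ then has length $m$ or $2m$. So the polynomial $F$ of Theorem \ref{unfold} is a quadratic form in the former words plus a linear form in the latter. The linear form vanishes by positivity.

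Let $H_1,H_2,\dots$ be a real basis of the Hermitian elements in the complex span of the primitive words of length $m$. Then $F\csim\sum c_{ij}H_iH_j$ with $c_{ij}=c_{ji}$. In one-dimensional representations the $H_i$ take arbitrary real values, so $(c_{ij})$ is real and positive semidefinite. Hence $f\csim\sum p_i^*p_i$ with complex polynomials $p_i$. Replacing each $p_i$ by its real and imaginary parts gives a real certificate.
\end{proof}

\section{Words on a circle}\label{circle}

From now on the letters are $X$ and $Y$, and $f$ has degree $2n>0$ in $X$ and $2k>0$ in $Y$. We put $g=\gcd(n,k)$ and suppose that $F$ is as in Theorem \ref{unfold} for $h(X)=k$, $h(Y)=-n$. If $g>1$, then $F$ need not be quadratic in the primitive words, and we cannot argue with a Gram matrix. This section provides a substitute.

We rescale the heights to $h(X)=1/n$ and $h(Y)=-1/k$. The \emph{weight} of a balanced word $z$ is
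$$\omega(z)=\frac{\deg_Xz}{n}=\frac{\deg_Yz}{k}\in\frac1g\Z.$$
It is the total ascent, and also the total descent, along $z$. If $w=z_1\cdots z_r$ is the primitive factorization of a word of weight $2$, let $\varphi(w)$ be the sum, over $j=1,\dots,r$, of the coefficient of $z_j\cdots z_rz_1\cdots z_{j-1}$ in $F$. Then $\varphi(w^*)=\varphi(w)$.

Write a word of weight $2$ on a circle. The $2m$ gaps between its letters have heights, defined up to a common constant. A \emph{level} is a nonempty set consisting of all gaps of one height. We call its gaps \emph{cuts}. They divide the circle into primitive words, its \emph{pieces}, and so determine a value of $\varphi$. A \emph{diameter} is a pair of cuts dividing the circle into two words of weight $1$. As $F\csim f$,
\begin{equation}\label{levels}
\sum_{\text{levels }C\text{ of }w}\varphi(C)=\sum_{j=1}^{2m}\big(\text{coefficient in $f$ of the $j$-th rotation of $w$}\big).
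\end{equation}

We obtain representations from finite graphs $\Gamma$ whose edges carry a direction, a primitive word $z$ and a real variable. An edge reads $z$ when traversed forwards and $z^*$ when traversed backwards. The $(\xi,\eta)$ entry of $\rho(z)$ is the sum of the variables of all steps from $\xi$ to $\eta$ that read $z$. Then $F_\Gamma:=\tr\rho(F)$ is a nonnegative polynomial. It is the sum, over closed walks with a starting point, of the product of the variables times the coefficient in $F$ of the word read.

Let $\Gamma$ be the $r$-gon whose edges are the pieces $z_1,\dots,z_r$ of a level $C$. A closed walk of weight $2$ either goes around exactly once, or traverses each edge equally often in both directions. Call $e\in\Z_{\geq0}^r$ \emph{admissible} if $\sum e_i\omega(z_i)=1$ and its support is cyclically consecutive. Then
\begin{equation}\label{gon}
F_\Gamma=2\varphi(C)\,x_1\cdots x_r+\sum_{e\text{ admissible}}\alpha_ex^{2e}
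\end{equation}
with real $\alpha_e$. We say that $z_i$ \emph{occurs} in $e$ if $e_i>0$, and that $z_i$ is \emph{heavy} if $\omega(z_i)>\frac12$.

\begin{lemma}\label{random}
Let $E$ be a set of admissible vectors. Suppose that a polynomial $\alpha x_1\cdots x_r+\sum_{e\in E}\alpha_ex^{2e}$ with $\alpha\neq0$ is nonnegative. Then there is a random vector $e\in E$ with $\E e_i=\frac12$ for all $i$. Consequently:
\begin{enumerate}[(a)]
\item Each piece occurs with positive probability, and so has weight at most $1$.
\item A heavy piece occurs with probability $\frac12$, and never with another heavy piece.
\item If $z$ is heavy, the other pieces that can occur with $z$ have total weight at least $1-\omega(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(\frac12,\dots,\frac12)$ were not in the convex hull of $E$, there would be $\lambda\in\R^r$ with $\sum\lambda_i>2\sum\lambda_ie_i$ for all $e\in E$. The polynomial would then be negative at $x_i=\pm T^{\lambda_i}$ for suitable signs and large $T$. This gives $e$, and (a) and (b) follow. For (c), take the expectation of $\sum e_i\omega(z_i)=1$ on the event that $z$ occurs. The result is $\frac12$, and each piece $z_i$ contributes at most $\frac12\omega(z_i)$.
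\end{proof}

By \eqref{gon}, the lemma applies to every level with $\varphi\neq0$.

\begin{example}
Let $n=k\geq3$ be odd and $f=X^kY^{2k}X^k-(XY^2X)^k$. Its trace is nonnegative on Hermitian matrices by the Lieb-Thirring inequality $\tr(AB)^k\leq\tr A^kB^k$ for positive semidefinite $A,B$ \cite{lt}. Suppose that $f$ has a rational certificate. The circular word $(X^2Y^2)^k$ has three levels. The two outer ones have $k$ pieces of weight $2/k$. They have no admissible vectors, so $\varphi$ vanishes on them. By \eqref{levels}, $\varphi=-k$ on the middle level. For a single edge labelled $XY$ this gives $F_\Gamma=-x^{2k}$, which is impossible. Hence $f$ has no rational certificate.
\end{example}

For the rest of the proof let $f=\frac1m\s{m,k}$. Call a circular word \emph{even} if all its runs, that is, its maximal blocks of equal letters, have even length. For an even word, the right side of \eqref{levels} is $1$. Put $u_0=X^nY^k$.

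\begin{lemma}\label{long}
Let $u$ be a balanced word of weight $1$ that begins with $X$ and ends with $Y$. If $u_0^*u$ is even, then $\varphi(u_0^*u)=1$.
\end{lemma}

\begin{proof}
On the circle, the factor $u_0^*$ extends to $Y^{k+1}X^{n+1}$. Give the lowest gap of this factor height $0$. By \eqref{levels} it suffices to show that $\varphi$ vanishes on every level of height $t\neq1$. Suppose that it does not. By Lemma \ref{random}(a), both $Y^{k+1}$ and $X^{n+1}$ contain a cut in their interior. So $0<t<1$, and between these cuts lies a piece $z$ of weight $t$. It has two distinct neighbours, since $2-t>1$. Together with either of them it has weight greater than $1$. Thus $z$ can only occur alone, which forces $t\leq\frac12$. But then both neighbours are heavy, and by Lemma \ref{random}(b) one of them occurs with probability $1$. So $z$ never occurs, a contradiction.
\end{proof}

\begin{lemma}\label{pivot}
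Let $\xi\neq\eta$ be vertices of $\Gamma$. Then
$$F_\Gamma\geq\Big(\sum_\pi\varphi(u_0^*u_\pi)\,x_\pi\Big)^2,$$
where $\pi$ runs through the walks of weight $1$ from $\xi$ to $\eta$, $u_\pi$ is the word read along $\pi$, and $x_\pi$ is the product of its variables.
\end{lemma}

\begin{proof}
The word $u_0$ is primitive of weight $1$. Adding an edge from $\xi$ to $\eta$ with label $u_0$ and variable $y$ gives the nonnegative polynomial
$$F_\Gamma+2y\sum_\pi\varphi(u_0^*u_\pi)x_\pi+\varphi(u_0^*u_0)y^2.$$
Here $\varphi(u_0^*u_0)=1$ by Lemma \ref{long}. Now minimize over $y$.
\end{proof}

To prove Theorem \ref{main} we have to reach a contradiction when
\begin{equation}\label{range}
n,k\geq3,\qquad n,k\neq4,\qquad \{n,k\}\neq\{3,8\},\{6,8\},\{6,6\},\{6,12\},\{8,8\}.
\end{equation}
Let $c,d\in\{1,2\}$ have the parities of $n,k$ respectively, and put
$$\gamma=c/n,\qquad\delta=d/k,\qquad H=1-\gamma-\delta.$$
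The number $\gamma$ is $\frac13$ for $n=3,6$, it is $\frac14$ for $n=8$, and it is at most $\frac15$ otherwise. The same holds for $\delta$ and $k$. Exchanging the letters if necessary, we assume $\gamma\leq\delta$. By \eqref{range}, either $\gamma\leq\frac15$, or $\gamma=\delta=\frac13$ and $g=3$. Consider the words
$$u_1=X^cY^{k-d}X^{n-c}Y^d,\quad u_2=X^{n-2c}Y^{k-d}X^{2c}Y^d,\quad u_3=X^cY^{2d}X^{n-c}Y^{k-2d}.$$
Lemma \ref{long} gives $\varphi(u_0^*u_i)=1$ for $i=1,2,3$.

\begin{remark}
For even $n$ and $k$, these are the words used by Collins, Dykema and Torres-Ayala \cite[Section 2]{cdt} to exclude polynomial certificates. The outline of our final contradiction is theirs, and for $(m,k)=(6,3)$ it goes back to H\"agele \cite{hag}. What has to be added is control of the levels without a diameter, and of the further cuts inside the $u_i$.
\end{remark}

We need the even circular words
\begin{align*}
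w&=X^{2c}Y^{k-d}X^{n-c}Y^{2d}X^{n-c}Y^{k-d},\\
w'&=X^{2n-4c}Y^{k-d}X^{2c}Y^{2d}X^{2c}Y^{k-d}.
\end{align*}
They coincide if $\gamma=\delta=\frac13$. Give the middle of the first run height $0$. The \emph{corners}, where two runs meet, are alternately maxima and minima, with heights
\begin{equation}\label{corners}
\begin{aligned}
w&:\quad \gamma,\ -H,\ \delta,\ -\delta,\ H,\ -\gamma,\\
w'&:\quad 1-2\gamma,\ \delta-2\gamma,\ \delta,\ -\delta,\ 2\gamma-\delta,\ 2\gamma-1.
\end{aligned}
\end{equation}

In $w$, the runs of $X$ are shorter than $n$ and those of $Y$ are shorter than $k$. So each half of a diameter meets at least four runs, and the two cuts lie inside opposite runs. Counting letters determines them within each pair of opposite runs. Hence $w$ has exactly three diameters. They give the factorizations $u_1^*u_1$, $u_2^*u_3$ and $u_3^*u_2$, at the heights $0$ and $\pm(\delta-\gamma)$.

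If $\gamma\leq\frac15$, the first run of $w'$ is longer than $n$, so every diameter has a cut inside it. Counting the letters $Y$ places the other cut in the middle of $Y^{2d}$. Hence $w'$ has only the diameter $u_2^*u_2$, at height $0$.

\begin{lemma}\label{vanish}
On every level of $w$ or $w'$ that contains no diameter, $\varphi=0$.
\end{lemma}

\begin{proof}
Suppose that such a level has $\varphi\neq0$. Let $t$ be its height and $\omega_1,\dots,\omega_r$ the weights of its pieces. A run, including its ends, contains at most one cut, so $r\leq6$. Take $e$ from Lemma \ref{random}, and write $|e|=\sum e_i$, so that $\E|e|=r/2\leq3$. As there is no diameter, every admissible vector has an entry at least $2$. Therefore $|e|\geq3$, unless $e$ consists of two copies of a piece of weight $\frac12$.

Assume first that no piece has weight $\frac12$. Then $r=6$ and $|e|=3$ almost surely. So $e$ consists of three copies of one piece, or of two copies of one piece and one copy of a neighbour. Choose $i$ with $|\omega_i-\frac13|$ maximal. This number is positive, since there is no diameter. Thus $e_i\neq3$. Also $e_i\neq2$, since the weight of the neighbour would be twice as far from $\frac13$. So $e_i=1$ with probability $\frac12$, and in this event a neighbour occurs twice. Each neighbour does so with probability at most $\frac14$, so both possibilities arise. Hence $\omega_{i-1}=\omega_{i+1}=\frac12(1-\omega_i)$, and these three pieces have total weight $1$. This gives a diameter.

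So some number $j\geq1$ of pieces have weight $\frac12$. Then $g$ is even, $c=d=2$, $n\geq k$ and $n\geq10$. No two of these pieces are adjacent, so $j\leq r/2$. Each of them occurs twice with probability at most $\frac14$, whence
\begin{equation}\label{count}
r/2=\E|e|\geq3-j/4.
\end{equation}
It follows that $r\geq5$.

If $r=5$, then $j=2$ and \eqref{count} is an equality. So $|e|=2$ with probability $\frac12$, and otherwise $|e|=3$ and neither piece of weight $\frac12$ occurs. One of the other pieces lies between those two, so its weight is $\frac13$. The last two have total weight $\frac23$ and support an admissible vector with $|e|=3$, so they also have weight $\frac13$. Thus $6\mid g$, and no piece is heavy. But by \eqref{corners}, every level of $w'$ has a piece of weight at least $1-2\gamma>\frac12$, and every level of $w$ has one of weight at least $H$. The conditions $H\leq\frac12$, $6\mid g$ and $n\geq10$ leave only $(n,k)=(12,6)$, which \eqref{range} excludes.

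If $r=6$, then each run has a cut in its interior. So $t$ lies strictly between all maxima and all minima in \eqref{corners}, and the weights are the distances from $t$ to the corners. The two pieces meeting in a run $X^{2c}$ have total weight $4/n\geq2/g$. Hence $n=2k$ or $n=k$.

Let $n=2k$, so that $\gamma=1/g$ and $\delta=2\gamma$. In $w$, the weights $\gamma\pm t$ force $t=0$, and this level contains a diameter. In $w'$, a maximum and a minimum both have height $0$, which is impossible.

Finally let $n=k$. Then $t=\pm1/n$, and up to reflection the weights are $1/n$ times
$$(1,\,n-3,\,1,\,3,\,n-5,\,3)\quad\text{or}\quad(n-5,\,3,\,1,\,3,\,1,\,n-3).$$
The heavy piece of weight $1-3/n$ can occur only with pieces of weight $1/n$. There are just two of those, contradicting Lemma \ref{random}(c).
\end{proof}

By \eqref{levels} and Lemma \ref{vanish}, applied to $w'$,
\begin{equation}\label{u2}
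\varphi(u_2^*u_2)=1\quad\text{if }\gamma\leq\tfrac15.
\end{equation}
What $w$ gives depends on whether its three diameters lie on one level or on three.

\section{Case $\gamma=\delta$}\label{equal}

Here the diameters of $w$ lie on one level, so $\varphi(u_1^*u_1)=1$. The words $z=X^cY^d$ and $v=Y^{k-2d}X^{n-2c}$ are primitive, of weights $\gamma$ and $1-2\gamma$, and
$$u_1=zvz,\qquad u_2=v^*z^*z,\qquad u_3=zz^*v^*.$$

Let $\gamma=\frac13$. Then $v=z^*$ and $u_1^*u_1=(z^*z)^3$. Take a single edge from $\xi$ to $\eta$ with label $z$ and variable $x=1$. Its two closed walks of weight $2$ read $(zz^*)^3$ and $(z^*z)^3$. Each of these words is counted three times in $\varphi(u_1^*u_1)$, so $F_\Gamma=\frac13$. But Lemma \ref{pivot} gives $F_\Gamma\geq\varphi(u_0^*u_1)^2=1$.

Now let $\gamma\leq\frac15$, so that $v$ is heavy. Take the path $0\to1\to2\to3$ with labels $z,v,z$ and variables $x,T,y$. Then $F_\Gamma$ has degree at most $2$ in $T$. By \eqref{u2}, the coefficient of $T^2$ is
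$$\varphi(u_2^*u_2)x^4+\varphi(u_1^*u_1)x^2y^2+\kappa y^4=x^4+x^2y^2+\kappa y^4$$
for some real $\kappa$. There are two walks of weight $1$ from $2$ to $1$, and they read $u_2$ and $u_3$. So Lemma \ref{pivot} gives $F_\Gamma\geq T^2(x^2+y^2)^2$. Letting $T\to\infty$, we obtain $(\kappa-1)y^4\geq x^2y^2$ for all real $x,y$. This is false.

\section{Case $\gamma<\delta$}\label{less}

Here $\gamma\leq\frac15$, and the diameters of $w$ lie on three different levels. Therefore
\begin{equation}\label{three}
\varphi(u_1^*u_1)+2\varphi(u_2^*u_3)=1.
\end{equation}
We will show that the left side is at least $2$.

\begin{lemma}\label{first}
$\varphi(u_1^*u_1)\geq0$.
\end{lemma}

\begin{proof}
The heights along $u_1$ run through $0,\gamma,-H,\delta,0$. So a nonempty proper balanced prefix can only have weight $\gamma$ or $1-\delta$. The primitive factor containing the lowest corner thus has weight $1$, $1-\gamma$, $1-\delta$ or $H$. If it is not heavy, then $u_1$ has three factors and $\gamma+\delta\geq\frac12$. This forces $k\in\{3,6\}$ and $\frac16\leq\gamma\leq\frac15$. As $\gamma\in\frac1g\Z$, we get $(n,k)=(12,6)$, which is excluded. So this factor is heavy.

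Let $\Gamma$ be the path formed by the factors of $u_1$, and let $T$ be the variable of the heavy one. The coefficient of $T^2$ in $F_\Gamma$ is a nonnegative polynomial. If there are at most two factors, it is a single monomial with coefficient $\varphi(u_1^*u_1)$. If there are three, its monomials are $x^{2i}y^{2j}$ with $i\gamma+j\delta=\gamma+\delta$, where $x,y$ belong to the outer edges. Since $\gamma<\delta$, we have $j\leq1$, and the coefficient of $y^2$ is $\varphi(u_1^*u_1)x^2$. In either case $\varphi(u_1^*u_1)\geq0$.
\end{proof}

\begin{lemma}\label{second}
$\varphi(u_2^*u_3)=1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the polygon made of two paths from $\xi$ to $\eta$, formed by the primitive factors of $u_2$ and of $u_3$. Let $y_2$ and $y_3$ be the products of the variables along them. These paths are the only walks of weight $1$ from $\xi$ to $\eta$. By \eqref{gon} and Lemma \ref{pivot},
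$$2\big(\varphi(u_2^*u_3)-1\big)y_2y_3+\sum_{e\text{ admissible}}\alpha_ex^{2e}-y_2^2-y_3^2\geq0.$$
The monomial $y_2^2$ cancels, by \eqref{u2}. Suppose that $\varphi(u_2^*u_3)\neq1$. Then Lemma \ref{random} applies to the set $E$ of all admissible vectors except the indicator vector of the path $u_2$.

The heights along $u_2$ run through $0,1-2\gamma,\delta-2\gamma,\delta,0$, and those along $u_3$ through $0,\gamma,\gamma-2\delta,1-2\delta,0$. So nonempty proper balanced prefixes of $u_2$ exist only if $\delta\leq2\gamma$, and have weight $1-2\gamma$ or $1-\delta$. Those of $u_3$ have weight $\gamma$ or $2\delta$.

Let $z$ be the first factor of $u_2$, of weight $1-R$. No vector in $E$ contains all factors of $u_2$, so $R\neq0$ by Lemma \ref{random}(a). Hence $\gamma<R\leq2\gamma$, and $z$ is heavy. Since $2\delta>R$, the only factor of $u_3$ that can occur with $z$ is a first factor of weight $\gamma$. Another factor of $u_2$ can occur with $z$ only if $u_2$ has three factors. It is then the middle one, of weight $2\gamma-\delta$, and $R=2\gamma$. So the pieces that can occur with $z$ have total weight at most $\gamma<R$ if $u_2$ has two factors, and at most $3\gamma-\delta<R$ if it has three. This contradicts Lemma \ref{random}(c).
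\end{proof}

Lemmas \ref{first} and \ref{second} contradict \eqref{three}. Together with Section \ref{equal}, this shows that the polynomial $F$ of Theorem \ref{unfold} cannot exist under \eqref{range}. Since polynomial certificates exist in the cases \eqref{good}, Theorem \ref{main} is proved.

\section{Concluding Remarks}

\begin{enumerate}[(a)]
\item Let $f=\s{m,k}$ with $(n,k)$ as in \eqref{range}. Every semidefinite relaxation for the minimum of $\tr f$ that is built from finitely many rational functions is unbounded below. More precisely, let $V\subset\D$ be a finite-dimensional subspace containing $1$, and let $C>0$. Then there is a real linear functional $L$ on the Hermitian part of $\D/[\D,\D]$ with
$$L(1)=1,\qquad L(r^*r)>0\ \text{ for }0\neq r\in V,\qquad L(f)\leq-C.$$
Indeed, the convex hull of the classes of $r^*r$, for $r$ in a unit sphere of $V$, is compact. It misses $0$, as one sees by taking traces. By Theorem \ref{main} it therefore misses the ray $\R_{\geq0}(f+C)$. Separating the two sets gives $L$.

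\item It follows that denominators made of traces do not help either. Write $\Tr r$ for the class of a Hermitian element $r$ in the symmetric algebra of the real vector space in (a). Let $\mathcal T$ consist of all sums of products of squares in this algebra and elements $\Tr(r^*r)$. Then there is no identity $q\Tr f=p$ with $p,q\in\mathcal T$ and $q\neq0$. Otherwise choose $L$ as in (a), with $V$ containing all $r$ that appear. After a small perturbation of $L$ we have $q(L)\neq0$, and then $q(L)L(f)<0\leq p(L)$.

\item The four undecided pairs have no polynomial certificate \cite{cdt,ckp}, but denominators may behave differently there. For $(m,k)=(12,6)$, the word $w=(X^4Y^4)^3$ has a level without a diameter whose pieces are alternately $a=X^3Y^3$ and $b=YX$. H\"older's inequality bounds $|\tr(ab)^3|$ by $\frac34\tr(a^*a)^2+\frac14\tr(b^*b)^6$ in every representation. So positivity of $F$ alone does not make $\varphi$ vanish on this level.
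\end{enumerate}

\end{document}
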